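\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the homology torsion growth\\ of determinantal hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'esz\'aros proved that for a random determinantal hypertree $T_n$ of fixed dimension $d\ge 2$, the ratio $\log|H_{d-1}(T_n,\mathbb{Z})|/\binom nd$ tends in probability to a constant between $\frac12\log\frac{d+1}{e}$ and $\frac12\log(d+1)$. We give a short proof of this theorem, based on one determinant inequality and the method of moments. It uses neither local weak limits nor operators on infinite trees.
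\end{abstract}

\section{Introduction}

\emph{Hypertrees} were introduced by Kalai~\cite{kalai} in order to extend Cayley's count of labelled trees to higher dimensions. Throughout the paper $d\ge2$ is fixed and $n\ge d+1$. By a hypertree we mean a $d$-dimensional simplicial complex $S$ on $[n]=\{1,\dots,n\}$ such that
\begin{enumerate}[\hspace{30pt}(a)]
\item every subset of $[n]$ of size at most $d$ is a face of $S$;
\item exactly $\binom{n-1}{d}$ faces of $S$ have dimension $d$;
\item $|H_{d-1}(S,\mathbb{Z})|<\infty$.
\end{enumerate}
Kalai showed that the weights $|H_{d-1}(S,\mathbb{Z})|^2$ of all hypertrees add up to $n^{\binom{n-2}{d}}$. The \emph{determinantal hypertree} $T_n$ is sampled according to these weights:
\begin{equation}\label{law}
\mathbb{P}(T_n=S)=n^{-\binom{n-2}{d}}\,|H_{d-1}(S,\mathbb{Z})|^2 .
\end{equation}

This model belongs to the family of determinantal complexes studied by Lyons~\cite{lyons03,lyons09}. Kahle and Newman~\cite{kn} investigated its topology for $d=2$, Vander Werf~\cite{werf} described its links, and M\'esz\'aros~\cite{local} found its local weak limit. Building on that limit, M\'esz\'aros~\cite{growth} showed that the homology of $T_n$ has a deterministic exponential growth rate.

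\begin{theorem}[M\'esz\'aros]\label{main}
As $n\to\infty$,
\[
\frac{\log|H_{d-1}(T_n,\mathbb{Z})|}{\binom nd}\longrightarrow c_d\quad\text{in probability},
\]
where $c_d$ depends only on $d$ and
\[
\frac12\log\left(\frac{d+1}{e}\right)\le c_d\le\frac12\log(d+1).
\]
\end{theorem}

The original proof combines an estimate on small eigenvalues with three substantial inputs. The first is the quenched local convergence of $T_n$ to an infinite random tree~\cite{local}. The other two come from the work of Linial and Peled~\cite{lp16,lp19}: the unbounded Laplacian of this tree is essentially self-adjoint, and its expected spectral measure has no atom at zero. M\'esz\'aros and Peled~\cite{mp} recently extended the theorem to hyperforests in a class of regular complexes of high degree. Their argument also goes through the limiting tree and its spectral measure, using the local limit theorem of Nachmias and Peled~\cite{np}.

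We prove Theorem~\ref{main} without any of these three inputs. Apart from Kalai's normalization in~\eqref{law}, we use only textbook facts. The proof also shows that the convergence is almost sure under every coupling of the $T_n$.

\subsection{Outline of the proof of Theorem~\ref{main}}

Let $G_n$ be the Gram matrix of the boundaries of the $r=\binom{n-1}{d}$ top faces of $T_n$. Its determinant equals $|H_{d-1}(T_n,\mathbb{Z})|^2$ up to a factor $e^{o(r)}$, so we need the limit of $\frac1r\log\det G_n$. There are two steps.

First, we show that for every $\varepsilon>0$,
\[
\mathbb{E}\,\frac{\det(G_n+\varepsilon I)}{\det G_n}\le e^{2r\sqrt\varepsilon}.
\]
The reason is that the denominator cancels against the probability of the hypertree. This allows us to replace $\log t$ by $\log(t+\varepsilon)$, which has no singularity at zero. The inequality is a generating function version of \cite[Lemma~6]{growth}, and the cancellation idea comes from there. In the present form it needs no prior information on the number of small eigenvalues.

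Second, we show that the spectral moments $\frac1r\Tr G_n^k$ converge. We never compute the limits. The expected moment is a rational function of $n$, and a bounded rational function converges. A single crude count of walks gives this boundedness, the variance bound, and the growth condition in the moment problem. Expanding traces over closed walks and grouping the walks by relabelling is classical in random matrix theory; see Bauer and Golinelli~\cite{bg} for sparse random graphs.

\section{Probabilistic results}

\subsection{The determinantal description of the model}

Orient all faces of the simplex on $[n]$ by the increasing order of their vertices. Let $\partial$ be the matrix of its $d$th boundary map, and put
\[
K=\partial^T\partial,\qquad P=\frac1nK,\qquad m=\binom{n}{d+1},\qquad r=\binom{n-1}{d},\qquad p=\frac rm=\frac{d+1}{n}.
\]
From now on, a \emph{face} means a $d$-dimensional face. We have $K(\sigma,\sigma)=d+1$. For $\sigma\ne\tau$, the entry $K(\sigma,\tau)$ is $\pm1$ if $|\sigma\cap\tau|=d$, and $0$ otherwise. The sign depends only on the relative order of the vertices of $\sigma$ and $\tau$.

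We write $M[A]$ for the principal submatrix of a matrix $M$ indexed by $A$. Recall that if $D$ is diagonal with entries $z_\sigma$, then
\begin{equation}\label{minors}
\det(I+DM)=\sum_A\det M[A]\prod_{\sigma\in A}z_\sigma .
\end{equation}
Let $X$ be the set of faces of $T_n$, and let $G_n=K[X]$. The following facts are standard~\cite{kalai,lyons03,lyons09}; we include the proof for completeness.

\begin{lemma}\label{basic}\hfill
\begin{enumerate}[(a)]
\item $P$ is an orthogonal projection of rank $r$.
\item For every set $A$ of faces, $\mathbb{P}(A\subset X)=\det P[A]\le p^{|A|}$.
\item $\det G_n=n^{\binom{n-2}{d-1}}|H_{d-1}(T_n,\mathbb{Z})|^2$. In particular, $G_n$ is positive definite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial'$ be the $(d-1)$th boundary matrix. Then $\partial\partial^T+\partial'^T\partial'=nI$: the diagonal entries are $(n-d)+d$, and the off-diagonal entries cancel. Since $\partial'\partial=0$, we get $K^2=nK$. Also $\Tr P=mp=r$, which proves (a).

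The integral $(d-1)$-cycles of the simplex form the column lattice of $\partial$, which has rank $r$. Let the columns of $B$ be a basis of this lattice. For $|A|=r$, the columns of $\partial$ indexed by $A$ form a matrix $BM_A$, where $M_A$ is an integral $r\times r$ matrix. The cokernel of $M_A$ is the $(d-1)$th homology group of the complex with full $(d-1)$-skeleton and face set $A$. Hence $|\det M_A|$ is the order of this group if it is finite, and $0$ otherwise. As $\det K[A]=\det(B^TB)(\det M_A)^2$, the probability $\mathbb{P}(X=A)$ is proportional to $\det P[A]$. By (a) and \eqref{minors}, these minors sum to $1$, so
\begin{equation}\label{detlaw}
\mathbb{P}(X=A)=\det P[A]=n^{-r}\det K[A]\qquad\text{for }|A|=r.
\end{equation}
Comparing this with \eqref{law} gives (c).

Write $P=UU^T$, where $U$ has $r$ orthonormal columns. By \eqref{detlaw} and the Cauchy--Binet formula,
\[
\mathbb{E}\prod_{\sigma\in X}(1+z_\sigma)=\det\left(U^T(I+D)U\right)=\det(I+DP).
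\]
Comparing coefficients gives the equality in (b). The inequality in (b) is Hadamard's.
\end{proof}

\subsection{Regularizing the determinant}

\begin{lemma}\label{regularize}
For every $\varepsilon>0$,
\[
\mathbb{E}\,\frac{\det(G_n+\varepsilon I)}{\det G_n}\le e^{2r\sqrt\varepsilon}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon/n$. By \eqref{detlaw}, the expectation is the sum of $\det(P[A]+\delta I)$ over the $r$-element sets $A$ with $\det P[A]>0$. All principal minors of $P+\delta I$ are positive. So for any $z>0$, by \eqref{minors} and Lemma~\ref{basic}(a), this sum is at most
\begin{align*}
z^{-r}\det\big(I+z(P+\delta I)\big)&=z^{-r}(1+z+z\delta)^r(1+z\delta)^{m-r}\\
&\le\left(1+\frac1z\right)^r(1+z\delta)^m\le\exp\left(\frac rz+z\delta m\right).
\end{align*}
Now use $\delta m=\varepsilon r/(d+1)\le\varepsilon r$, and take $z=\varepsilon^{-1/2}$.
\end{proof}

\subsection{The spectral moments}

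\begin{lemma}\label{moments}
For every $k\ge1$, the limit
\[
a_k=\lim_{n\to\infty}\frac1r\,\mathbb{E}\Tr G_n^k
\]
exists, and $0\le a_k\le(d+1)^{3k}k!$. Moreover, $\Var(\Tr G_n^k)=O_{d,k}(r)$.
\end{lemma}

\begin{proof}
Say that two faces $\sigma,\tau$ \emph{touch} if $K(\sigma,\tau)\neq0$; in particular, every face touches itself. A \emph{walk} of length $k$ is a sequence $w=(\sigma_1,\dots,\sigma_k)$ of faces in which consecutive terms touch. It is \emph{closed} if $\sigma_k$ also touches $\sigma_1$. Let $\bar w$ be the set of terms of $w$, and let $W_k$ be the sum of $p^{|\bar w|}$ over all walks of length $k$.

We have $W_1=mp=r$. A walk of length $k$ can be extended either by one of at most $k$ faces that it has already visited, or by one of at most $(d+1)n$ new faces. A new face contributes a factor $p=(d+1)/n$. Therefore $W_{k+1}\le(k+(d+1)^2)W_k$, and by induction
\begin{equation}\label{walks}
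W_k\le r(d+1)^{2k}k!.
\end{equation}

For a closed walk, put $K_w=K(\sigma_1,\sigma_2)K(\sigma_2,\sigma_3)\cdots K(\sigma_k,\sigma_1)$, so that $|K_w|\le(d+1)^k$. Summing over the closed walks of length $k$, we have
\begin{equation}\label{trace}
\Tr G_n^k=\sum_wK_w\,\mathbf 1(\bar w\subset X).
\end{equation}

\emph{The mean.} By Lemma~\ref{basic}(b) and \eqref{walks},
\begin{equation}\label{bounded}
0\le\frac1r\,\mathbb{E}\Tr G_n^k=\frac1r\sum_wK_w\det K[\bar w]\,n^{-|\bar w|}\le(d+1)^{3k}k!.
\end{equation}
The faces of $w$ together cover some number $v\le d+k$ of vertices. Relabelling these vertices by the increasing bijection onto $[v]$ changes none of $K_w$, $\det K[\bar w]$ and $|\bar w|$. Hence
\[
\mathbb{E}\Tr G_n^k=\sum_{v=d+1}^{d+k}\ \sum_{j=1}^{k}b_{v,j}\binom nv n^{-j},
\]
where $b_{v,j}$ is the sum of $K_w\det K[\bar w]$ over the closed walks of length $k$ that cover exactly $[v]$ and have $|\bar w|=j$. The numbers $b_{v,j}$ do not depend on $n$, and $r$ is a polynomial in $n$. Thus $\frac1r\mathbb{E}\Tr G_n^k$ is a rational function of $n$. It is bounded by \eqref{bounded}, so it has a limit $a_k$, which obeys the same bounds.

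\emph{The variance.} Consider the indicators of two closed walks $w,w'$ in \eqref{trace}. If no face of $w$ touches a face of $w'$, then $\bar w$ and $\bar w'$ are disjoint and $P[\bar w\cup\bar w']$ is block diagonal. By Lemma~\ref{basic}(b), the covariance of the two indicators is then $0$.

For any other pair, the covariance is a difference of two numbers in $[0,p^{|\bar w\cup\bar w'|}]$, again by Lemma~\ref{basic}(b). Shift $w$ and $w'$ cyclically so that the last face of $w$ touches the first face of $w'$, and concatenate them. The result is a walk of length $2k$ whose set of terms is $\bar w\cup\bar w'$, and each walk arises from at most $k^2$ pairs. Consequently,
\[
\Var(\Tr G_n^k)\le k^2(d+1)^{2k}W_{2k}=O_{d,k}(r).\qedhere
\]
\end{proof}

\subsection{Bounds on the determinant}

The upper bound below is Kalai's~\cite{kalai}, and the lower bound is the counting argument of \cite[Lemma~11]{growth}.

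\begin{lemma}\label{bounds}
We always have $\det G_n\le(d+1)^r$. If $0<c<(d+1)/e$, then $\mathbb{P}(\det G_n\le c^r)\to0$.
\end{lemma}

\begin{proof}
The first claim is Hadamard's inequality. For the second, \eqref{detlaw} gives
\[
\mathbb{P}(\det G_n\le c^r)\le\binom mr\left(\frac cn\right)^r\le\left(\frac{emc}{rn}\right)^r=\left(\frac{ec}{d+1}\right)^r.\qedhere
\]
\end{proof}

\section{Passing to the limit}

\subsection{A deterministic lemma}

We use the method of moments in the following form~\cite[Section~3.3.5]{durrett}. Suppose that for each $k\geq 1$ the $k$th moments of a sequence of probability measures on $\mathbb{R}$ converge to a finite limit $a_k$, and that $\limsup_k a_{2k}^{1/2k}/(2k)<\infty$. Then there is a unique probability measure $\mu$ with moments $a_k$, and the sequence converges weakly to $\mu$. The numbers $a_k$ of Lemma~\ref{moments} satisfy this growth condition, since $k!\le k^k$.

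\begin{lemma}\label{deterministic}
Let $a_k$ be as in Lemma~\ref{moments}, and let $\mu_n$ be finitely supported probability measures on $(0,\infty)$ with the following properties.
\begin{enumerate}[(C1)]
\item For every $k\ge1$, we have $\int t^k\,d\mu_n\to a_k$.
\item For every $\varepsilon\in\{1,\frac12,\frac13,\dots\}$, we have $\int\log\frac{t+\varepsilon}{t}\,d\mu_n\le3\sqrt\varepsilon$ for all large $n$.
\end{enumerate}
Then $\int\log t\,d\mu_n$ converges to the finite number $L=\int\log t\,d\mu$, where $\mu$ is the unique probability measure with moments $a_k$.
\end{lemma}

\begin{proof}
By (C1), $\mu_n\to\mu$ weakly, and $\mu$ is supported on $[0,\infty)$. For $\varepsilon>0$, the function $\log(t+\varepsilon)$ is continuous on $[0,\infty)$ and is $o(t)$ at infinity. The first moments of the $\mu_n$ are bounded, so this function is uniformly integrable, and
\[
\int\log(t+\varepsilon)\,d\mu_n\longrightarrow L_\varepsilon:=\int\log(t+\varepsilon)\,d\mu\in\mathbb{R}.
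\]
For $\varepsilon$ as in (C2), it follows that
\[
L_\varepsilon-3\sqrt\varepsilon\le\liminf_{n\to\infty}\int\log t\,d\mu_n\le\limsup_{n\to\infty}\int\log t\,d\mu_n\le L_\varepsilon .
\]
Taking $\varepsilon=1$ shows that the lower and upper limits are finite. As $\varepsilon\downarrow0$, both outer terms tend to $L$ by monotone convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Couple the $T_n$ in any way, and let $\mu_n$ be the empirical measure of the $r$ eigenvalues of $G_n$. Since $d\ge2$, we have $\sum_n1/r<\infty$. So Lemma~\ref{moments}, Chebyshev's inequality and the Borel--Cantelli lemma show that (C1) holds almost surely. By Lemma~\ref{regularize} and Markov's inequality,
\[
\mathbb{P}\left(\int\log\frac{t+\varepsilon}{t}\,d\mu_n>3\sqrt\varepsilon\right)=\mathbb{P}\left(\frac{\det(G_n+\varepsilon I)}{\det G_n}>e^{3r\sqrt\varepsilon}\right)\le e^{-r\sqrt\varepsilon}.
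\]
This is summable in $n$, so (C2) also holds almost surely.

By Lemma~\ref{deterministic}, $\frac1r\log\det G_n=\int\log t\,d\mu_n$ converges almost surely to the constant $L$, which depends only on $d$. Lemma~\ref{bounds} gives $\log\frac{d+1}{e}\le L\le\log(d+1)$. Finally, by Lemma~\ref{basic}(c),
\[
\frac{\log|H_{d-1}(T_n,\mathbb{Z})|}{\binom nd}=\frac{n-d}{2n}\cdot\frac{\log\det G_n}{r}-O\left(\frac{\log n}{n}\right)\longrightarrow\frac L2
\]
almost surely, and hence in probability. The theorem follows with $c_d=L/2$.\qed

\begin{remark}
The Laplacian used in~\cite{growth} has the same eigenvalues as $G_n$, together with $\binom{n-1}{d-1}=o(r)$ zeros. So $\mu$ is the limiting measure of that paper, and we recover its formula $c_d=\frac12\int\log t\,d\mu$. The identity $\mu(\{0\})=0$, which is an input there, follows here from the finiteness of $L$. Our rationality argument relies on the symmetry of the full simplex, so it does not cover the more general complexes of~\cite{mp}.
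\end{remark}

\end{document}
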